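\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Level sets and values of Seshadri constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Seshadri constant of a polarized variety takes its largest value at very
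general points and drops on special subvarieties. In this paper we bound the
size of these subvarieties on an arbitrary smooth surface in $\PP^3$. We also
compute the Seshadri constants of all polarizations on certain abelian
varieties of higher dimension.

Much has been learned lately about very general points. Multiple point
constants on a surface are maximal once there are enough points \cite{OAI},
and irrational one-point constants exist \cite{LU,Rol}. These results say
nothing about special points. For a smooth surface $X\subset\PP^3$ of degree
$d$, Bauer \cite[Section 2]{Bau} observed that the constant equals $1$
precisely along the lines of $X$, and he asked for explicit bounds on the
degrees of all the loci
$$
   Z_a=\{\,x\in X \mid \eps(X,x)\le a\,\}.
$$
For $a=1$ this is the classical problem of counting lines. Their number is at
most $11d^2+O(d)$ by work of Salmon, Clebsch and Segre \cite{Seg} (see
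\cite{BR} for a refinement), and the Fermat surface has $3d^2$ of them. At the
other end, $Z_a=X$ for $a\ge\sqrt d$.

Our main result, Theorem \ref{thm loci}, answers Bauer's question for large $d$
and every integer $a\le\sqrt d-1$. The locus $Z_a$ consists of a curve of
degree $O(a^4d^2)$ and a polynomially bounded number of points, with explicit
absolute constants. The exponent of $d$ in the bound for the curve is optimal.

The substance of this statement is Theorem \ref{thm curves}: the curves of
degree at most $a$ on $X$ have total degree $O(a^4d^2)$, uniformly for
$a\le d/30$. Colliot-Th\'el\`ene \cite{CT} proved that the number of curves of
degree at most $d-2$ is bounded in terms of $d$. For \emph{fixed} $a$, the
generalized flecnode polynomials of Guth and Zahl \cite{GZ} lead to a bound
$O(d^2)$, but its constant comes from eliminating jets of an order that grows
with $a$. We avoid this elimination. A jet differential in the sense of
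Green--Griffiths \cite{GG} and Demailly \cite{Dem97} provides a single equation
of order two that is satisfied by all the curves in question (Section
\ref{sect equation}). The curves thereby become orbits of a vector field on a
threefold, and we count them by intersecting Wronskians (Section
\ref{sect count}). Wronskians of this kind go back to Lagutinskii and were
developed by Pereira \cite{Per}. What matters for us is their high multiplicity
along each orbit of small degree.

Bauer also asked whether his formula for abelian surfaces, which involves
Pell's equation, has a counterpart in higher dimension. In Section
\ref{sect abelian} we obtain one for every polarization on $A^n$, where $A$ is
an abelian surface of Picard number one and $n\le43$.

Both results fall short of what one would like. We do not improve the known
bound for lines, we see no reason for the factor $a^4$ to be necessary, and our
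bound for the isolated points is crude. The Seshadri constant of a very general
abelian variety of large dimension is not determined here.

\medskip\noindent
{\it Notation and Conventions.}
The ground field is $\C$. In Sections \ref{sect loci} to \ref{sect count},
$X\subset\PP^3$ is a smooth surface of degree $d$, $H$ is its hyperplane class,
and $K=(d-4)H$ is its canonical class. We abbreviate $\eps(H,x)$ to
$\eps(X,x)$. The \emph{total degree} of a set of curves is the sum of their
degrees.


\section{Seshadri constants}

Let $L$ be an ample line bundle on a smooth projective variety. Its Seshadri
constant at a point $x$ is
$$
   \eps(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},
$$
where $C$ runs through the irreducible curves. Equivalently, it is the largest
$\eps$ for which $L-\eps E$ is nef on the blow-up at $x$, with $E$ the
exceptional divisor. We need two standard facts. The first is due to Demailly
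\cite{Dem92}; see also \cite[Section 5.1]{Laz}.

\begin{proposition}\label{prop jets}
Let $L$ be an ample line bundle on a smooth projective surface $S$, and let
$k,s$ be positive integers.
\begin{itemize}
\item[\rm(a)] If $L$ separates $s$-jets at $x$, then $\eps(L,x)\ge s$.
\item[\rm(b)] If $\eps(L,x)>(s+2)/k$, then $K_S+kL$ separates $s$-jets at $x$.
\end{itemize}
\end{proposition}

\begin{proposition}[Ein--Lazarsfeld \cite{EL}]\label{prop EL}
Let $(C_t,x_t)$ be a one-parameter family of pointed irreducible curves on a
smooth projective surface, in which $C_t$ is not constant. If
$\mult_{x_t}C_t\ge m$ for all $t$, then $C_t^2\ge m(m-1)$.
\end{proposition}


\section{Loci of small Seshadri constants}\label{sect loci}

An irreducible curve $C\subset X$ of degree $e$ satisfies
$2p_a(C)-2\le e(e-3)$. By adjunction,
$$
   C^2\le e(e-d+1).
$$
Thus curves of degree at most $d-2$ have negative self-intersection. They do
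not move, and so there are only finitely many of them. For $a\le d-2$ we write
$\Gamma_a$ for the union of the irreducible curves of degree at most $a$ on
$X$. Clearly $\Gamma_a\subset Z_a$.

\begin{theorem}\label{thm loci}
Let $X\subset\PP^3$ be a smooth surface of degree $d\ge60$, and let $a$ be an
integer with $1\le a\le\min\{d/30,\sqrt d-1\}$. Then $Z_a$ is the union of the
curve $\Gamma_a$ and a finite set, and
$$
   \deg\Gamma_a\le10^{14}a^4d^2,
   \qquad
   \#(Z_a\setminus\Gamma_a)\le10^5a^{12}d^9 .
$$
\end{theorem}

The first inequality holds in a wider range:

\begin{theorem}\label{thm curves}
Let $X\subset\PP^3$ be a smooth surface of degree $d\ge60$, and let $a$ be an
integer with $1\le a\le d/30$. Then the irreducible curves of degree at most
$a$ on $X$ have total degree at most $10^{14}a^4d^2$.
\end{theorem}

\begin{remarks}
(a) For $d\ge900$ the condition on $a$ in Theorem \ref{thm loci} is just
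$a\le\sqrt d-1$. Since $Z_a=X$ for $a\ge\sqrt d$, at most one non-trivial
integer value of $a$ is left out.

(b) The lines on the Fermat surface show that, for each fixed $a$, the factor
$d^2$ cannot be replaced by a lower power of $d$. No effort has been made to
optimize the numerical constants.
\end{remarks}

Theorem \ref{thm curves} is proved in the next two sections. To deduce Theorem
\ref{thm loci} from it, we first rule out further curves in $Z_a$.

\begin{lemma}\label{lemma no curves}
Under the hypotheses of Theorem \ref{thm loci}, every irreducible curve
contained in $Z_{a+1/4}$ has degree at most $a$.
\end{lemma}

\begin{proof}
Suppose that $T\subset Z_{a+1/4}$ is irreducible of degree at least $a+1$. Put
$b=a+\frac12$, so that $b\le\sqrt d-\frac12$. For each smooth point $x$ of $T$
choose an irreducible curve $C_x$ with $\deg C_x<b\cdot\mult_xC_x$. Then
$C_x\ne T$, so the $C_x$ include uncountably many distinct curves. Infinitely
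many of them have the same degree $e$ and the same multiplicity $m>e/b$. Such
pointed curves form a bounded family, and Proposition \ref{prop EL} therefore
yields an irreducible curve $C$ of degree $e$ with $C^2\ge m(m-1)$.

In particular $C^2\ge0$, whence $e\ge d-1$. On the other hand, the Hodge index
theorem gives
$$
   e^2\ge d\,m(m-1)>d\cdot\frac eb\Big(\frac eb-1\Big).
$$
It follows that
$$
   e<\frac{db}{d-b^2}\le d\cdot\frac{\sqrt d-\frac12}{\sqrt d-\frac14}
   <d-\frac{\sqrt d}4<d-1,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm loci}]
Put $k=8ad$ and $s=a(k+d)$. Let $F$ be the closed set of points at which
$B=K+kH=(k+d-4)H$ does not separate $s$-jets. We have
$$
   \frac s{k+d-4}>a
   \qquad\text{and}\qquad
   \frac{s+2}k\le a+\frac14 ,
$$
so Proposition \ref{prop jets} gives
$$
   \Gamma_a\subset Z_a\subset F\subset Z_{a+1/4}.
$$
By Lemma \ref{lemma no curves}, $F$ is the union of $\Gamma_a$ and finitely
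many isolated points. The bound on $\deg\Gamma_a$ is Theorem \ref{thm curves}.

It remains to count the isolated points. The jet bundle $J^s(B)$ has rank
$r=\binom{s+2}2$ and graded pieces $\Sym^j\Omega_X\otimes B$ for $0\le j\le s$.
Hence
$$
   \det J^s(B)=rB+\frac{rs}3K=tH,
   \qquad
   t\le\frac{rsd}3\le\frac{s^3d}3\le243\,a^6d^4,
$$
where we have used $k+d-4\le s\le9a^2d$. The set $F$ is cut out by the maximal
minors of the evaluation map $H^0(B)\otimes\OO_X\to J^s(B)$, and these are
sections of $tH$. By the refined B\'ezout theorem \cite[Section 12.3]{Ful} it
has at most $t^2d\le10^5a^{12}d^9$ isolated points.
\end{proof}


\section{A differential equation for curves of small degree}
\label{sect equation}

Assume from now on that $d\ge60$. Choose general affine coordinates $x,y,z$,
and let $f=0$ be the equation of the affine part $X^0$ of $X$. The plane at
infinity is then transverse to $X$. Each of the finitely many irreducible
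curves $C\subset X$ of degree at most $d-2$ meets $X^0$, the function $x$ is
non-constant on it, and $f_z$ does not vanish on it identically. The
\emph{lift} of such a curve is the closure
$$
   \hat C\subset X\times\PP^2
$$
of the graph of the rational map $(p,q)=(dy/dx,\,d^2y/dx^2)$ from $C$ to
$\C^2\subset\PP^2$. It maps birationally onto $C$.

We say that a polynomial in $x,y,z,p,q$ has \emph{size at most $t$} if its
degree in $x,y,z$ is at most $td$ and its degree in $p,q$ is at most $t$.

\begin{proposition}\label{prop equation}
There is a polynomial
$$
   R=\sum_{\beta+3\gamma\le30}c_{\beta\gamma}(x,y,z)\,p^\beta q^\gamma
$$
of size at most $60$ which is not identically zero on $X^0\times\C^2$ and
vanishes on the lift of every irreducible curve of degree at most $d/30$ on
$X$.
\end{proposition}

We use Demailly's bundle $E$ of invariant jet differentials of order $2$ and
weight $30$; see \cite{Dem97,DEG}. In local coordinates $u,v$ its sections are
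the expressions
$$
   \sum_{\alpha+\beta+3\gamma=30}
   a_{\alpha\beta\gamma}(u,v)\,(u')^\alpha(v')^\beta(u'v''-v'u'')^\gamma .
$$
The exponent $\gamma$ defines a filtration of $E$ with graded pieces
$\Sym^{30-3\gamma}\Omega_X\otimes K^\gamma$. Under a morphism from a smooth
curve $\tilde C$ to $X$, sections of $E$ pull back to sections of
$\omega_{\tilde C}^{\otimes30}$. The following lemma is the Riemann--Roch
computation of \cite{GG,Dem97}, carried out for one fixed weight.

\begin{lemma}\label{lemma RR}
For $d\ge60$ one has $H^0(X,E\otimes K^{-1})\ne0$.
\end{lemma}

\begin{proof}
The graded pieces of $E\otimes K^{-1}$ are
$$
   G_i=\Sym^{3i}\Omega_X\otimes K^{9-i},\qquad 0\le i\le10 .
$$
As $K$ is ample, the symmetric powers of $T_X$ are $K$-semistable, by the
existence of a K\"ahler--Einstein metric. The bundle $G_i^\vee\otimes K$ has
negative slope $-(8+i/2)K^2$. Hence $H^2(G_i)=0$, and it suffices to show that
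$\chi(E\otimes K^{-1})>0$.

Write $n=3i$ and $w=9+i/2$. By Riemann--Roch,
$$
   \chi(G_i)=(n+1)\Big(\frac{K^2+c_2}{12}+\frac{w(w-1)}2K^2
   +\frac{n(n+2)}{24}(K^2-4c_2)\Big).
$$
We express this in terms of $K^2=d(d-4)^2$ and $c_2-K^2=d(4d-10)$. After
summation over $i$, the respective coefficients are
$$
   \sum_{i=0}^{10}(3i+1)\Big(\frac{217}6+\frac{7i}2-i^2\Big)=\frac{3421}3
$$
and
$$
   \sum_{i=0}^{10}(3i+1)\Big(\frac1{12}-\frac{3i(3i+2)}6\Big)=-\frac{46156}3 .
$$
Therefore
$$
   \chi(E\otimes K^{-1})=\frac{11d}3\big(311(d-4)^2-4196(4d-10)\big),
$$
which is positive for $d\ge60$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop equation}]
Let $P$ be a non-zero section of $E\otimes K^{-1}$. If $C$ is irreducible of
degree $e\le d/30$ and geometric genus $g$, then the pull-back of $P$ to its
normalization is a section of a line bundle of degree
$$
   30(2g-2)-(d-4)e\le e\big(30(e-3)-d+4\big)<0 .
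$$
So this pull-back vanishes. Using the equation of the plane at infinity, we
regard $P$ as a section of $E$.

To obtain a polynomial, we evaluate $P$ on an explicit family of jets. Put
\begin{align*}
   U&=(f_z,\;pf_z,\;-f_x-pf_y),\\
   V&=f_z\cdot U,\\
   W&=\big(0,\;qf_z^4,\;-qf_yf_z^3-f_z\cdot\Hess f(U,U)\big).
\end{align*}
Then $\nabla f\cdot V=0$ and $\nabla f\cdot W+\Hess f(V,V)=0$. Thus at each
point of $X^0\times\C^2$ the vectors $V$ and $W$ are the velocity and the
acceleration of a $2$-jet on $X$. The value of $P$ on this jet is a regular
function $R$ on $X^0\times\C^2$.

Where $f_z\ne0$, the functions $x,y$ are local coordinates on $X$, and our jet
has
$$
   x'=f_z^2,\qquad y'=pf_z^2,\qquad x'y''-y'x''=qf_z^6 .
$$
So $R=f_z^{60}\sum a_{\alpha\beta\gamma}\,p^\beta q^\gamma$ there. This shows
that $R$ is non-zero, involves only the stated monomials in $p$ and $q$, and
vanishes on the lifts.

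Finally, $u=1/x$ and $v=y/x$ are local coordinates at a general point of the
curve at infinity. On our jet, $u'$ and $v'$ have poles of order at most $2d$
along this curve, and $u''$ and $v''$ have poles of order at most $4d$. The
coefficients $c_{\beta\gamma}$ therefore have poles of order at most $60d$.
Since $X$ is projectively normal, they are restrictions of polynomials of
degree at most $60d$.
\end{proof}

A curve may be a singular solution of the equation $R=0$. We remove this
difficulty by differentiating. Call $C$ a \emph{regular solution} of a
polynomial $S$ if $S$ vanishes on $\hat C$ and $S_q$ does not vanish
identically on $\hat C$. Consider the derivation
$$
   D_0=f_z(\partial_x+p\,\partial_y+q\,\partial_p)-(f_x+pf_y)\,\partial_z .
$$
It raises size by at most $1$. If $T$ does not involve $q$, then
$D_0T=f_z\cdot dT/dx$ on every lift.

\begin{corollary}\label{cor regular}
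There is a list of at most $40$ polynomials of size at most $61$ with the
following property. Apart from a set of curves of total degree at most $60d^2$,
every irreducible curve of degree at most $d/30$ on $X$ is a regular solution
of a polynomial in the list.
\end{corollary}

\begin{proof}
Write $R=\sum_\gamma R_\gamma q^\gamma$, and fix $\beta,\gamma$ such that
$c_{\beta\gamma}\ne0$ on $X^0$. The list consists of
$$
   \partial_q^jR\quad(0\le j\le9)
   \qquad\text{and}\qquad
   D_0\,\partial_p^iR_\gamma\quad(0\le i\le29).
$$
Let $C$ be irreducible of degree at most $d/30$. If some $q$-derivative of $R$
is non-zero on $\hat C$, then $C$ is a regular solution of the derivative that
precedes the first such one.

Otherwise $R_\gamma$ vanishes on $\hat C$. If some $p$-derivative of $R_\gamma$
is non-zero on $\hat C$, we find in the same way a polynomial
$T=\partial_p^iR_\gamma$ with $T=0$ and $T_p\ne0$ on $\hat C$. Then $C$ is a
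regular solution of $D_0T$, because $(D_0T)_q=f_zT_p$.

In the remaining case $c_{\beta\gamma}$ vanishes on $C$. The curves with this
property have total degree at most $60d\cdot d$.
\end{proof}


\section{The number of curves of small degree}\label{sect count}

We now bound the algebraic solutions of a single equation.

\begin{proposition}\label{prop count}
Let $S$ be a polynomial of size at most $61$, and let $a$ be an integer with
$1\le a\le d/30$. The regular solutions of $S$ of degree at most $a$ have total
degree at most $2\cdot10^{12}a^4d^2$.
\end{proposition}

Together with Corollary \ref{cor regular}, this proves Theorem
\ref{thm curves}.

Let $\mathcal C$ denote the set of these solutions. We may assume that it is
non-empty. The set
$$
   Z^0=\{\,S=0,\ f_zS_q\ne0\,\}\subset X^0\times\C^2
$$
is then a smooth threefold, possibly reducible, and its projection to $X^0$ is
a smooth morphism. The derivation
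$$
   D=S_q\,D_0-(D_0S)\,\partial_q
$$
raises size by at most $62$, and it satisfies
$$
   Df=DS=0,\qquad Dx=f_zS_q,\qquad Dy=p\,Dx,\qquad Dp=q\,Dx .
$$
So $D$ is a nowhere vanishing vector field on $Z^0$. It spans the only tangent
direction on which $dy=p\,dx$ and $dp=q\,dx$. Consequently $\hat C\cap Z^0$ is
$D$-invariant for each $C\in\mathcal C$, and every local orbit of $D$ is the
lift of its projection to $X$.

Put
$$
   M=\binom{4a+2}2=8a^2+6a+1
   \qquad\text{and}\qquad
   \rho=4a^2+6a .
$$
Note that $\rho\ge M/2$ and $M\le15a^2$. By a \emph{Wronskian} we mean a
determinant
$$
   \Phi=\det\big(D^ig_j\big)_{0\le i,j<M},
$$
where $g_0,\dots,g_{M-1}\in\C[x,y,z]$ have degree at most $4a$. Its size is at
most $\sum_{i<M}(1+62i)\le31M^2$.

\begin{lemma}\label{lemma Wronskian}
\begin{itemize}
\item[\rm(a)] Let $\Phi$ be a Wronskian and $C\in\mathcal C$. For all $j\ge0$,
the function $D^j\Phi$ lies in the $\rho$-th power of the ideal of $\hat C$ on
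$Z^0$.
\item[\rm(b)] Let $Y\subset Z^0$ be an irreducible $D$-invariant subvariety of
dimension at least two. Then a general Wronskian does not vanish identically on
$Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The polynomials of degree at most $4a$ restrict to a space of dimension at
most $4a\deg C+1\le M-\rho$ on $C$. After an invertible linear substitution
with constant coefficients, we may therefore assume that $\rho$ of the $g_j$
lie in the ideal $I$ of $\hat C$. Since $DI\subset I$, the corresponding columns
have all their entries in $I$. Hence $\Phi\in I^\rho$, and $D$ preserves
$I^\rho$.

(b) As $4a\le d-2$, there are only finitely many irreducible curves of degree
at most $4a$ on $X$. Choose a point of $Y$ on none of their lifts, and let
$T\subset X$ be the Zariski closure of the projection of the local orbit
through it. Then $T$ is either $X$ or an irreducible curve of degree greater
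than $4a$. The image of $T$ under a general projection to $\PP^2$ lies on no
curve of degree $4a$. So there are $M$ polynomials of degree at most $4a$ that
are linearly independent on $T$, and hence on the orbit. Their Wronskian does
not vanish identically on the orbit, which is contained in $Y$. Non-vanishing
on $Y$ is an open condition on $(g_0,\dots,g_{M-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop count}]
We intersect on $X\times\PP^2$. Let $h$ be the class of a line in the second
factor, and put $N=dH+h$. A polynomial of size at most $t$ is a section of
$tN$. The classes $H$ and $h$ are nef, and
\begin{equation}\label{eq numbers}
   N^2H^2=d,\qquad N^2Hh=2d^2,\qquad N^3H=3d^2 .
\end{equation}
Let $Z$ be the closure of $Z^0$. It is part of the divisor of $S$, so $61N-Z$
is effective.

Put $t=31M^2$. By Lemma \ref{lemma Wronskian}(b) there is a Wronskian $\Phi$
that vanishes on no component of $Z$. As a section of $tN$ it cuts out on $Z$
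an effective cycle $\sum\mu_iY_i$, where the $Y_i$ are irreducible surfaces.
For nef classes $A_1,A_2$ we have
\begin{equation}\label{eq Bezout}
   \sum_i\mu_i\,Y_i\cdot A_1A_2\le61\,t\,N^2A_1A_2 .
\end{equation}
Moreover, $Z$ is smooth at the generic point of each lift. So Lemma
\ref{lemma Wronskian}(a) gives
\begin{equation}\label{eq mult}
   \sum_i\mu_i\mult_{\hat C}Y_i\ge\rho\qquad\text{for all }C\in\mathcal C .
\end{equation}
Call $Y_i$ \emph{horizontal} if it dominates $X$, and \emph{vertical}
otherwise. Let $\mathcal C'$ consist of those $C\in\mathcal C$ for which the
vertical surfaces contribute at least $\rho/2$ to \eqref{eq mult}, and let
$\mathcal C''$ be its complement in $\mathcal C$.

\emph{Vertical components.}
A vertical $Y_i$ containing $\hat C$ projects onto $C$, with curves as general
fibres. Thus it determines $C$, and $Y_i\cdot Hh\ge\deg C$. Since $Z^0\to X^0$
is smooth, we also have $\mult_{\hat C}Y_i=1$. Now \eqref{eq numbers} and
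\eqref{eq Bezout} yield
\begin{equation}\label{eq vertical}
   \frac\rho2\sum_{C\in\mathcal C'}\deg C\le122\,t\,d^2 .
\end{equation}

\emph{Horizontal components.}
If $Y_i$ is horizontal, then $Y_i\cdot H^2\ge d$. So \eqref{eq Bezout} shows
that
$$
   \mu_i\le61\,t ,
$$
a bound that does not involve $d$. For each horizontal $Y_i$ meeting $Z^0$ we
now choose a polynomial $\Psi_i$ that does not vanish identically on $Y_i$. If
$Y_i\cap Z^0$ is $D$-invariant, we take a general Wronskian, using Lemma
\ref{lemma Wronskian}(b). If it is not, we take $\Psi_i=D^{\mu_i}\Phi$. Indeed,
near a general point of $Y_i$ we have $\Phi=u\eta^{\mu_i}$ on $Z^0$, where $u$
is a unit and $\eta$ is a local equation of $Y_i$. Hence
$$
   D^{\mu_i}\Phi\,|_{Y_i}=\mu_i!\,u\,(D\eta)^{\mu_i}|_{Y_i}\ne0 .
$$
In both cases $\Psi_i$ has size at most $t'=t+62\cdot61\,t=3783\,t$.

By Lemma \ref{lemma Wronskian}(a), $\Psi_i$ lies in the $\rho$-th power of the
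ideal of $\hat C$ on $Z^0$, for every $C\in\mathcal C$. The effective $1$-cycle
that it cuts out on $Y_i$, as a section of $t'N$, therefore contains $\hat C$
with multiplicity at least $\rho\cdot\mult_{\hat C}Y_i$. We intersect these
cycles with $H$ and add them with weights $\mu_i$. Since
$H\cdot\hat C=\deg C$, we obtain
\begin{equation}\label{eq horizontal}
   \frac{\rho^2}2\sum_{C\in\mathcal C''}\deg C
   \le\sum_i\mu_i\,Y_i\cdot t'NH
   \le183\,t\,t'd^2 .
\end{equation}

Finally we insert $t=31M^2$ and $\rho\ge M/2$ into \eqref{eq vertical} and
\eqref{eq horizontal}. This gives
$$
   \sum_{C\in\mathcal C}\deg C
   \le\big(15128\,M+8\cdot183\cdot3783\cdot31^2\,M^2\big)d^2
   \le6\cdot10^9M^2d^2 ,
$$
and the assertion follows from $M\le15a^2$.
\end{proof}


\section{Powers of abelian surfaces}\label{sect abelian}

Let $(A,L)$ be a polarized abelian variety, and write $\eps(A,L)$ for its
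Seshadri constant at any point. A vector $w\in\Z^n$ defines a homomorphism
$w:A^n\to A$. The numerical class of $w^*L$ is quadratic in $w$. So there is a
linear map $Q\mapsto L_Q$, from symmetric integral $n\times n$ matrices to
numerical classes on $A^n$, which sends $ww^T$ to $w^*L$. The class $L_Q$ is
ample exactly when $Q$ is positive definite. In that case let $\min Q$ be the
least value of $v^TQv$ for $0\ne v\in\Z^n$.

\begin{theorem}\label{thm powers}
If $n\le43$ and $Q$ is positive definite, then
$$
   \eps(A^n,L_Q)=\min Q\cdot\eps(A,L).
$$
\end{theorem}

\begin{proof}
A vector $v$ attaining $\min Q$ is primitive. It defines an embedding
$A\to A^n$, $\xi\mapsto(v_1\xi,\dots,v_n\xi)$, under which $L_Q$ pulls back to
$\min Q\cdot L$. This proves one inequality.

For the other, let $C\subset A^n$ be an irreducible curve of multiplicity
$m\ge1$ at the origin, and put $\eps=\eps(A,L)$. Define a rational positive
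semi-definite matrix $G$ by $w^TGw=w^*L\cdot C$. Then $L_Q\cdot C=\tr(QG)$.
Suppose that $w$ is non-constant on $C$. The normalization of $C$ then maps to
the blow-up of $A$ at the origin, and the exceptional divisor pulls back to a
divisor of degree at least $m$. Hence
$$
   w^TGw=0\quad\text{or}\quad w^TGw\ge\eps m\qquad\text{for all }w\in\Z^n .
$$
After an automorphism of $A^n$ from $\mathrm{GL}_n(\Z)$, we may assume that $G$
consists of a positive definite $r\times r$ block $G_0$, bordered by zeros.
Then $\min G_0\ge\eps m$, and the corresponding block $Q_0$ of $Q$ has
$\min Q_0\ge\min Q$. Let $\gamma_r$ be Hermite's constant. The inequality of
the arithmetic and geometric means gives
$$
   L_Q\cdot C=\tr(Q_0G_0)\ge r(\det Q_0\det G_0)^{1/r}
   \ge\frac r{\gamma_r^2}\cdot\min Q\cdot\eps m .
$$
Now $\gamma_1=1$, and Blichfeldt's bound
$\gamma_r\le\frac2\pi\Gamma(2+\frac r2)^{2/r}$ from \cite{Bli} shows that
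$\gamma_r^2\le r$ for $2\le r\le43$.
\end{proof}

If $A$ is a surface of Picard number one and $L$ is the ample generator, then
$\mathrm{End}(A)=\Z$, and every ample class on $A^n$ is of the form $L_Q$.
Substituting the value of $\eps(A,L)$ from \cite[Theorem 6.1]{Bau}, we obtain:

\begin{corollary}
Let $(A,L)$ be an abelian surface of type $(1,e)$ and Picard number one, let
$n\le43$, and let $L_Q$ be any polarization of $A^n$.
\begin{itemize}
\item[\rm(a)] If $2e$ is a square, then $\eps(A^n,L_Q)=\sqrt{2e}\cdot\min Q$.
\item[\rm(b)] Otherwise $\eps(A^n,L_Q)=(2ek_0/\ell_0)\cdot\min Q$, where
$(k_0,\ell_0)$ is the least positive solution of $\ell^2-2ek^2=1$.
\end{itemize}
\end{corollary}

\begin{remark}
The use of Hermite's constant, and with it the number $43$, is taken from
Kitaoka's work on minimal vectors of tensor products of lattices
\cite[Chapter 7]{Kit}. We do not know whether the corollary holds for all $n$.
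\end{remark}


\end{document}
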